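\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Spectral characterization of van der Corput sets]
{A short proof of the spectral characterization of van der Corput sets in $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson and Lesigne, extending work of Kamae, Mend\`es France and Ruzsa, proved
that $D\subset\Z^d\setminus\{0\}$ is a van der Corput set exactly when every
positive measure on the torus whose Fourier transform vanishes on $D$ is
continuous. We give a short deterministic proof, which quotes only the
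Bochner--Herglotz theorem. The same cycle of implications yields their
characterizations by trigonometric polynomials and by summable Fourier
coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By van der Corput's difference theorem, a real sequence $(y_n)$ is uniformly
distributed mod 1 as soon as $(y_{n+h}-y_n)$ is so for every $h\geq1$. Kamae and
Mend\`es France \cite{KMF} studied the sets of shifts $h$ which suffice for this
conclusion, the \emph{van der Corput sets} (vdC sets). They showed that $D$ is
such a set if no positive measure on the circle with an atom at $0$ has a Fourier
transform vanishing on $D$. The converse is due to Ruzsa \cite{R}; see also
\cite[Chapter 2]{M}. Bergelson and Lesigne \cite[Theorem 1.8]{BL} established
this \emph{spectral characterization} in $\Z^d$, and their theorem is the subject
of this note.

In \cite{BL}, one direction rests on the semicontinuity of the affinity of two
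measures under weak convergence, quoted from \cite{CKMF}. The other follows Ruzsa:
characters chosen at random are placed on growing boxes, and two multiparameter
laws of large numbers give the mean and the correlations of the resulting family.
The criterion by trigonometric polynomials is then deduced by the Hahn--Banach
theorem, and the criterion by summable Fourier coefficients by a generalized van
der Corput inequality and a second use of the random family.

More recently, Rodr\'iguez Mart\'in \cite{RM} and Farhangi and Tucker-Drob
\cite{FT} extended the spectral characterization to countable abelian groups and
arbitrary F\o lner sequences (see also \cite{FR} for further developments). They
go through a converse of Furstenberg's correspondence principle, proved with the
tilings of \cite{DHZ}. We stay in the setting of \cite{BL}, where the following
observations replace all of these tools.
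\begin{itemize}
\item
The characters can be chosen \emph{greedily}. If the required trigonometric
polynomials do not exist, there is always a next character which makes the cross
term with the accumulated error nonpositive. This one step does the work of both
the Hahn--Banach theorem and the laws of large numbers.
\item
The characters can be placed on \emph{slabs}, cut along the first coordinate
only. The estimates are then the same in every dimension.
\item
The mean of the family need not be computed. Changing the \emph{sign} on the
slabs where the family is constant changes the mean and preserves the limiting
correlations, so one of the two signs gives a counterexample.
\item
In the other direction, \emph{subtracting the mean} before applying the
Bochner--Herglotz theorem produces the atom at $0$.
\end{itemize}

Several ingredients are borrowed. The use of characters on blocks of growing
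length is Ruzsa's idea, as presented in \cite{BL}. The greedy rule is that of
Blackwell's approachability theorem \cite{Bl}, and is also familiar from the
perceptron and herding algorithms. Subtracting the mean is a standard device,
used for instance in the proof of \cite[Theorem 1.27]{BL}. Our proof of
(S5)$\Rightarrow$(S4) combines an estimate from the proof of
\cite[Theorem 1.32]{BL} with the usual integration of a polynomial against a
measure. The statements proved here are all known. What appears to be new is the
direct greedy passage from the vdC property to the polynomials, together with the
use of slabs and signs.

Section \ref{main} contains the whole proof. Sections \ref{enhanced} and
\ref{ud} are short complements, on enhanced vdC sets and on the formulation of
the vdC property by uniform distribution.

\medbreak
We write $\N=\{1,2,\ldots\}$, $\T=\mathbb R/\Z$ and $e(t)=e^{2\pi it}$. A
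\emph{measure} is a finite positive Borel measure on $\T^d$. It is
\emph{continuous} if it has no atom, and its Fourier transform is
$\widehat\sigma(h)=\int e(h\cdot x)\dd\sigma(x)$, $h\in\Z^d$.

\section{Van der Corput sets in $\Z^d$}\label{main}

\subsection{Definition}

For a family $(u_n)_{n\in\Z^d}$ of complex numbers and $N\in\N^d$, put
$$
A_N(u_n):=\frac1{N_1\cdots N_d}\sum_{n_1=0}^{N_1-1}\cdots\sum_{n_d=0}^{N_d-1}u_n\;.
$$
Limits in $N$ are taken as $\min_iN_i\to+\infty$. If the family is bounded, then
for every $h\in\Z^d$,
\begin{equation}\label{shift}
A_N(u_{n+h})-A_N(u_n)\to0\;.
\end{equation}

\begin{definition}[{\cite[Definition 2]{BL}}]\label{def}
A set $D\subset\Z^d\setminus\{0\}$ is a \emph{vdC set} if $A_N(u_n)\to0$ for every
family $(u_n)_{n\in\Z^d}$ of modulus one such that
$A_N(u_{n+h}\overline{u_n})\to0$ for all $h\in D$.
\end{definition}

\subsection{Spectral characterization}

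\begin{theorem}\label{thm}
For $d\geq1$ and $D\subset\Z^d\setminus\{0\}$, the following properties are
equivalent.
\begin{enumerate}
\item[(S1)] $D$ is a vdC set.
\item[(S2)] Every measure $\sigma$ with $\widehat\sigma=0$ on $D$ satisfies
$\sigma(\{0\})=0$.
\item[(S3)] Every measure $\sigma$ with $\widehat\sigma=0$ on $D$ is continuous.
\item[(S4)] Every measure $\sigma$ with
$\sum_{h\in D}|\widehat\sigma(h)|<+\infty$ is continuous.
\item[(S5)] For every $\epsilon>0$, there is a real trigonometric polynomial $P$
on $\T^d$, with frequencies in $D\cup(-D)$, such that $P(0)=1$ and
$P\geq-\epsilon$.
\end{enumerate}
\end{theorem}

The equivalence of (S1), (S2) and (S3) is Theorem 1.8 of \cite{BL}. Properties
(S4) and (S5) are those of Theorem 1.32 and Proposition 1.18 of that paper.

We need three lemmas. The first one is the greedy choice.

\begin{lemma}\label{greedy}
Let $(f_h)$ be a countable family of complex functions on a set $X$, all bounded
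in modulus by $C$. Suppose that, whenever $\sum_h|a_h|<+\infty$, there is
$x\in X$ with $\re\sum_ha_hf_h(x)\leq0$. Then there are $x_1,x_2,\ldots\in X$
such that, for each $h$,
$$
S_M(h):=\sum_{m=1}^Mm\,f_h(x_m)=O\big(M^{3/2}\big)\;.
$$
\end{lemma}

\begin{proof}
Fix weights $w_h>0$ with $\sum_hw_h\leq1$, and put $S_0=0$. Given
$x_1,\ldots,x_{m-1}$, the function $S_{m-1}$ is bounded, so we can choose $x_m$
with $\re\sum_hw_h\overline{S_{m-1}(h)}f_h(x_m)\leq0$. Expanding the square gives
$$
\sum_hw_h|S_m(h)|^2\leq\sum_hw_h|S_{m-1}(h)|^2+C^2m^2\;.
$$
Hence $w_h|S_M(h)|^2\leq C^2M^3$.
\end{proof}

The second lemma turns a sequence of points of the torus into a family indexed by
$\Z^d$.

\begin{lemma}\label{slabs}
Let $q\in\N$ and $x_1,x_2,\ldots\in\T^d$. There is a family $(u_n)_{n\in\Z^d}$ of
modulus one such that $A_N(u_n)\not\to0$ and, for each $h\in\Z^d$,
\begin{equation}\label{corr}
A_N(u_{n+h}\overline{u_n})=\frac1{N_1}\sum_{m=1}^Mm\big(1+q\,e(h\cdot x_m)\big)
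+O\big(N_1^{-1/2}\big)\;.
\end{equation}
Here $M\leq\sqrt{N_1}$ is the largest integer with $(q+1)M(M+1)/2\leq N_1$, and
the implied constant depends only on $q$ and $h$.
\end{lemma}

\begin{proof}
Cut $\{0,1,2,\ldots\}$ into consecutive intervals $I_1,J_1,I_2,J_2,\ldots$ with
$|I_m|=m$ and $|J_m|=qm$. Define two families by
$$
u^\pm_n:=\begin{cases}\pm1&\text{if }n_1\in I_m,\\
e(n\cdot x_m)&\text{if }n_1\in J_m,\end{cases}
$$
and $u_n^\pm:=1$ if $n_1<0$. For either sign, $u^\pm_{n+h}\overline{u^\pm_n}$
equals $1$ when $n_1$ and $n_1+h_1$ both lie in $I_m$, and equals $e(h\cdot x_m)$
when both lie in $J_m$. These cases miss at most $|h_1|$ values of $n_1$ in each
interval. Now $[0,N_1)$ consists of $I_1,J_1,\ldots,I_M,J_M$ and fewer than
$(q+1)(M+1)$ further integers. So both families satisfy (\ref{corr}).

The union of the $I_m$ has density $1/(q+1)$, whence
$$
A_N(u^+_n)-A_N(u^-_n)\to\frac2{q+1}\;.
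$$
Thus at least one of $A_N(u_n^+)$ and $A_N(u_n^-)$ does not tend to $0$.
\end{proof}

The third lemma goes from families to measures. It uses the Bochner--Herglotz
theorem \cite[1.4.3]{Rud}: if $\gamma:\Z^d\to\mathbb C$ satisfies
$\sum_{h,k}z_h\overline{z_k}\gamma(h-k)\geq0$ for all finitely supported complex
families $(z_h)$, then $\gamma$ is the Fourier transform of a measure.

\begin{lemma}\label{center}
Let $(u_n)_{n\in\Z^d}$ be bounded, with $A_N(u_n)\not\to0$. There is a measure
$\sigma$ such that $\sigma(\{0\})>0$ and, along some sequence of $N$ with
$\min_iN_i\to+\infty$, we have
$A_N(u_{n+h}\overline{u_n})\to\widehat\sigma(h)$ for all $h\in\Z^d$.
\end{lemma}

\begin{proof}
Take a sequence of $N$ along which $A_N(u_n)\to c\neq0$, and put $v_n:=u_n-c$.
Passing to a subsequence, we may assume that
$\gamma(h):=\lim A_N(v_{n+h}\overline{v_n})$ exists for all $h$. By (\ref{shift}),
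$$
\sum_{h,k}z_h\overline{z_k}\gamma(h-k)
=\lim A_N\Big(\Big|\sum_hz_hv_{n+h}\Big|^2\Big)\geq0\;,
$$
so $\gamma=\widehat\tau$ for a measure $\tau$. Since $A_N(v_n)$ and
$A_N(v_{n+h})$ tend to $0$, we get
$A_N(u_{n+h}\overline{u_n})\to\gamma(h)+|c|^2$. Take
$\sigma:=\tau+|c|^2\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
(S1)$\Rightarrow$(S5). Suppose that (S5) fails for some $\epsilon$, and fix an
integer $q\geq1/\epsilon$. We claim that Lemma \ref{greedy} applies to the
functions
$$
f_h(x):=1+q\,e(h\cdot x)\qquad(h\in D,\ x\in\T^d)\;.
$$
Otherwise some uniformly convergent series $\re\sum_{h\in D}a_hf_h$ is strictly
positive on $\T^d$. By compactness, so is one of its finite partial sums. If
$P(x):=\re\sum a_he(h\cdot x)$ is the sum over the same finite set, this reads
$$
P(0)+qP(x)>0\qquad\text{for all }x\in\T^d\;.
$$
Taking $x=0$ gives $P(0)>0$. Then $P/P(0)>-1/q\geq-\epsilon$, contrary to the
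choice of $\epsilon$. The claim follows.

Apply Lemma \ref{slabs} to the points $x_m$ given by Lemma \ref{greedy}. For each
$h\in D$, the right side of (\ref{corr}) is $O(N_1^{-1/4})$, while
$A_N(u_n)\not\to0$. So $D$ is not a vdC set.

\smallskip
(S5)$\Rightarrow$(S4). Let $P$ be as in (S5). The polynomial $T:=P+\epsilon$ is
nonnegative and has integral $\epsilon$, so all its coefficients have modulus at
most $\epsilon$. Its frequencies lie in $\{0\}\cup D\cup(-D)$, and $T(0)\geq1$.
Hence, for any measure $\sigma$ and any $y\in\T^d$,
$$
\sigma(\{y\})\leq\int T(x-y)\dd\sigma(x)\leq
\epsilon\Big(\widehat\sigma(0)+2\sum_{h\in D}|\widehat\sigma(h)|\Big)\;.
$$
If the sum is finite, letting $\epsilon\to0$ gives $\sigma(\{y\})=0$.

\smallskip
(S4)$\Rightarrow$(S3)$\Rightarrow$(S2) is trivial.

\smallskip
(S2)$\Rightarrow$(S1). If $D$ is not a vdC set, Lemma \ref{center} gives a
measure with an atom at $0$ whose Fourier transform vanishes on $D$.
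\end{proof}

\section{Enhanced van der Corput sets}\label{enhanced}

The same lemmas give the spectral characterization of the enhanced vdC property,
which is Theorem 2.1 of \cite{BL}.

\begin{definition}
Let $D\subset\Z^d\setminus\{0\}$ be infinite. It is an \emph{enhanced vdC set} if
$A_N(u_n)\to0$ for every family of modulus one whose correlations
$\lim_NA_N(u_{n+h}\overline{u_n})$ exist for $h\in D$ and tend to $0$ as $h$ goes
to infinity in $D$. It is an \emph{FC$^+$ set} if every measure whose Fourier
transform tends to $0$ along $D$ is continuous.
\end{definition}

\begin{theorem}
An infinite set $D\subset\Z^d\setminus\{0\}$ is enhanced vdC if and only if it is
FC$^+$.
\end{theorem}

\begin{proof}
Lemma \ref{center} shows that FC$^+$ sets are enhanced vdC. Conversely, let
$\sigma$ have an atom, with $\widehat\sigma\to0$ along $D$. After translating and
normalizing, we can write $\sigma=(\delta_0+q\tau)/(q+1)$, where $q\in\N$ and
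$\tau$ is a probability measure. The functions
$f_h(x):=e(h\cdot x)-\widehat\tau(h)$, $h\in D$, have $\tau$-integral zero. The
same is then true of any absolutely convergent series $\re\sum_h a_hf_h$, so
Lemma \ref{greedy} applies. For the resulting points $x_m$, the sum in
(\ref{corr}) equals
$$
\big(1+q\widehat\tau(h)\big)\frac{M(M+1)}2+O\big(M^{3/2}\big)
=\widehat\sigma(h)N_1+O\big(N_1^{3/4}\big)\;.
$$
The family of Lemma \ref{slabs} therefore has correlations $\widehat\sigma(h)$ on
$D$, and $A_N(u_n)\not\to0$. So $D$ is not enhanced vdC.
\end{proof}

\section{A remark on uniform distribution}\label{ud}

By Weyl's criterion, a family $(y_n)_{n\in\Z^d}$ in $\T$ is uniformly distributed
(u.d.) if and only if $A_N(e(ky_n))\to0$ for all $k\in\N$. The following
reformulation of Definition \ref{def} is stated in \cite{BL} without proof. It
plays no part in Theorem \ref{thm}, and we include it so that both forms of the
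definition are covered. Randomization by independent noise, which we use here, is
a known device; compare \cite{R} and \cite{RM}.

\begin{proposition}
A set $D\subset\Z^d\setminus\{0\}$ is a vdC set if and only if every family
$(y_n)$ in $\T$ such that $(y_{n+h}-y_n)$ is u.d.\ for all $h\in D$ is itself u.d.
\end{proposition}

\begin{proof}
If $D$ is vdC, apply Definition \ref{def} to $u_n=e(ky_n)$. If it is not, let
$u_n=e(t_n)$ be a counterexample to that definition. Put $y_n:=t_n+\xi_n$, where
the $\xi_n$ are independent with density $1+\cos2\pi t$ on $\T$. Then
$\E\,e(y_n)=u_n/2$ and, for $h\in D$,
$$
\E\,e\big(k(y_{n+h}-y_n)\big)=\begin{cases}u_{n+h}\overline{u_n}/4&\text{if }k=1,\\
0&\text{if }k\geq2.\end{cases}
$$
Let $(Z_n)$ be one of these countably many families of random variables, minus
its expectation. Each $Z_n$ is bounded by $2$ and depends only on $\xi_n$ and
$\xi_{n+h}$ (take $h=0$ for the family $e(y_n)$). In the expansion of
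$\E|A_N(Z_n)|^4$, a term vanishes unless each of its four indices differs from
another one by $0$ or $\pm h$. Hence
$\E|A_N(Z_n)|^4=O\big((N_1\cdots N_d)^{-2}\big)$. This is summable over
$N\in\N^d$, so $A_N(Z_n)\to0$ almost surely. Thus, almost surely,
$(y_{n+h}-y_n)$ is u.d.\ for all $h\in D$, while $A_N(e(y_n))\not\to0$.
\end{proof}

\end{document}
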